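\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\mk}{{\dashv}}
\newcommand{\step}[1]{\par\medskip\noindent$\bullet$\ Proof of #1.}

\title[Undecidability in optimal transport]{Undecidability of the Monge-Kantorovich problem with forbidden transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Optimal transport, doubly stochastic measure, optimality criterion, undecidability}
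\subjclass[2020]{49Q22, 03D35, 28A35, 68Q80}

\begin{document}

\begin{abstract}
Consider optimal transport between two Lebesgue measures on $[0,1]$, for a cost which takes constant rational values on finitely many rational segments and is infinite elsewhere. We prove that the finite optimal values of such problems are exactly the nonnegative lower computable reals. Existence of a finite plan is undecidable. Uniqueness and optimality are $\Pi_2$-complete, so that no system of finite certificates characterizes the optimal plans or the non-optimal ones. It is also undecidable whether a transport problem on the line with a polynomial cost has value zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Can optimal transport plans be recognized by an explicit criterion when the cost takes infinite values? We show that there is no effective criterion, even when the marginals are Lebesgue measure on $[0,1]$ and the allowed transitions form a finite union of segments. This class of problems simulates arbitrary computations. We determine its set of optimal values in Theorem \ref{T1}, and the exact degree of unsolvability of existence, uniqueness and optimality in Theorem \ref{T2}.

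\subsection*{The transport problem}
Let $I=[0,1]$ and let $\lambda$ be Lebesgue measure. A \emph{plan} is a probability measure on $I^d\times I^d$ with both marginals equal to $\lambda$. For $d=1$ it is also called a doubly stochastic measure. Given a lower semicontinuous $c:I^d\times I^d\to[0,\infty]$, the Monge-Kantorovich problem is
\begin{equation}\label{MK}
\textsl{minimize }\int c\,d\pi\textsl{ over all plans }\pi.\tag{MK}
\end{equation}
Its value is denoted by $\val(c)$. A plan is \emph{optimal} if its cost is finite and equal to $\val(c)$.

For finite costs, optimality is equivalent to $c$-cyclical monotonicity \cite{ST,BGMS}. With infinite costs this fails \cite{AP}. L\'eonard \cite{Leo} gave a sufficient condition in terms of measurable potentials and a necessary condition in terms of $\epsilon$-approximate potentials, and left open the search for good necessary conditions. Generalized dual maximizers were studied in \cite{BLS}. Bianchini and Caravenna \cite{BC} treated optimality together with uniqueness and extremality. The last two questions belong to Birkhoff's Problem 111, for which we refer to \cite{AKM}.

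Between finite sets, all these questions are answered by linear programming. The following class is a natural next case. Sets made of a few segments already provide the counterexamples of \cite{AP,Lac}, with an irrational parameter.

\begin{definition}
A \emph{polyhedral cost} in dimension $d$ is given by finitely many closed convex polytopes $K_i\subset I^d\times I^d$ with rational vertices and rational prices $c_i\ge0$. It is the function
$$c(z)=\min\{c_i;\ z\in K_i\},\qquad\min\emptyset=\infty .$$
A \emph{segment set} is a finite union of closed segments of $I^2$ with rational endpoints, none of them horizontal or vertical. A \emph{segment cost} is a polyhedral cost in dimension one whose polytopes are such segments.
\end{definition}

We write $\DD(S)$ for the set of plans concentrated on $S$.

\subsection*{The aim of this paper}
A real number is \emph{lower computable} if it is the supremum of a computable sequence of rationals. Such a number need not be computable. An example is the sum of $2^{-n}$ over the indices $n$ of the programs which halt.

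\begin{theorem}\label{T1}
A real number is the value of \eqref{MK} for some segment cost if and only if it is nonnegative and lower computable.
\end{theorem}

Hence there is a single problem on the unit square whose value cannot be approximated by any algorithm with a computable error bound tending to zero.

A property of a finite input is $\Pi_1$ if it has the form $\forall m\,R$, and $\Pi_2$ if it has the form $\forall m\,\exists n\,R$, with $R$ decidable. It is \emph{complete} if every property of its class reduces to it by a computable map. ``This program never halts'' is $\Pi_1$-complete, and ``this program enumerates an infinite set'' is $\Pi_2$-complete \cite{Soa}.

\begin{theorem}\label{T2}
In the following problems, $S$ is a segment set and $c$ is a segment cost.
\begin{enumerate}
\item ``$S$ supports a doubly stochastic measure'' is $\Pi_1$-complete.
\item ``$S$ supports exactly one doubly stochastic measure'' is $\Pi_2$-complete.
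\item ``$S$ supports an optimal plan for $c$'' is $\Pi_2$-complete. It remains $\Pi_2$-hard on the inputs for which $S$ supports exactly one plan, and this plan has finite cost and is $c$-cyclically monotone.
\end{enumerate}
\end{theorem}

Statement (1) says that the continuous form of Hall's marriage condition cannot be tested on segment sets. It also has a consequence for finite costs.

\begin{corollary}\label{C1}
No algorithm decides, given a nonnegative polynomial $c\in\mathbb Q[x,y]$ and a finite union $E$ of rational intervals of total length one, whether the optimal cost of transporting $\lambda_{|E}$ to $\lambda_{|I}$ is zero.
\end{corollary}

In Theorem \ref{T2}-(3), the plan is specified through a set which carries it. In higher dimension it can be the identity.

\begin{theorem}\label{T3}
For polyhedral costs in dimension four, ``the plan $(\mathrm{id},\mathrm{id})_\#\lambda$ is optimal'' is $\Pi_2$-complete.
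\end{theorem}

These results bear on the question of \cite{Leo} as follows.
\begin{enumerate}[-]
\item A $\Pi_2$-complete set is neither computably enumerable nor the complement of such a set. So neither optimality nor its failure can always be witnessed by a finite certificate which an algorithm checks. An oracle for the halting problem does not decide optimality either.
\item Kantorovich duality gives the criterion ``for every $\epsilon$, there are $\epsilon$-optimal step potentials''. It is $\Pi_2$, and its logical form is therefore the simplest possible.
\item For polynomial costs, optimality of a piecewise affine map is decidable (Remark \ref{R1}).
\end{enumerate}
Characterizations by non-effective objects, such as the abstract one in \cite{Leo}, are not excluded. We do not know whether Theorem \ref{T3} holds in dimension one.

\subsection*{Related work and method}
Some semi-discrete and multimarginal transport problems are known to be computationally hard \cite{TSK,AB}. Obstructions to computing optimizers from real-valued data are studied in \cite{LBK}. Here there are two marginals, the dimension is fixed and the input is a finite list of rationals. Theorem \ref{T1} is modelled on the description of the entropies of multidimensional shifts of finite type by Hochman and Meyerovitch \cite{HM}.

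Piecewise affine maps simulate Turing machines from dimension two on \cite{Moo,KCG}. Theorem \ref{T3} combines this encoding with Bennett's reversible computation \cite{Ben}. To our knowledge, no such simulation by one piecewise affine map is available on the line. For Theorems \ref{T1} and \ref{T2}, the marginal constraints do the computing instead.
\begin{enumerate}[-]
\item In Section \ref{S3}, multiplication by $2$ and by a large integer turn $(0,1]$ into the space-time diagram of a cellular automaton. Its initial data are quasi-periodic and do not mark a single origin. A test for palindromes selects one.
\item In Section \ref{S4}, conservation of mass forces every flow in a certain network to follow the automaton.
\item In Section \ref{S5}, each number produced by the computation creates a bottleneck on a small set. Ergodicity turns it into a bound on a circulation of macroscopic mass.
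\end{enumerate}
The simulation of gates by flows with decreasing capacities is due, for finite networks, to Goldschlager, Shaw and Staples \cite{GSS}. Competing zones of computation are a known device for cellular automata, see \cite{BDPST}. In logarithmic coordinates, our recursion \eqref{rec} is a finite-state delay equation of the kind studied in \cite{GM}. The circulation without finite cycles is inspired by the example of \cite{AP}.

\subsection*{Notation}
The image of a measure $m$ by a map $T$ is $T_\#m$. A \emph{step function} has rational values and finitely many jumps, all at rational points. Intervals and affine maps have rational data. Densities are identified when they agree almost everywhere.

\section{The abstract flow problem}\label{S2}

It is convenient to build flows first, and to convert them into plans afterwards.

\begin{definition}
A \emph{network} has finitely many nodes and arcs. Each node $v$ has a bounded interval $J_v$ and a step function $b_v$ on $J_v$, its \emph{supply}. Each arc $e$, from $v$ to $w$, has a bounded interval $I_e$, a step function $u_e\ge0$ on $I_e$, its \emph{capacity}, and nonconstant affine maps $e^-:I_e\to J_v$ and $e^+:I_e\to J_w$.

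A \emph{flow} is a family of measurable functions $0\le f_e\le u_e$ such that, for every node $v$,
\begin{equation}\label{cons}
\sum_{e\text{ leaves }v}e^-_\#(f_e\lambda)-\sum_{e\text{ enters }v}e^+_\#(f_e\lambda)=b_v\lambda .
\end{equation}
\end{definition}

An arc is written $v(e^-(x))\to w(e^+(x))$, with $x\in I_e$. A \emph{demand} is a negative supply, and unspecified supplies are zero. Flows are densities in the parameter $x$. Thus an arc $v(ax)\to w(x)$ with $a>0$ removes the density $f_e(y/a)/a$ from the point $y$ of $v$.

\begin{lemma}\label{L1}
Take a network without loops, with capacities not all zero, which admits a flow. One can compute a segment set $S$ and a rational $m>0$ such that the flows $f$ are in bijection with the plans $\pi_f\in\DD(S)$. Moreover, $S$ is the union of segment sets $S_e^-$, $S_e^+$ with finite pairwise intersections, and
$$\pi_f(S_e^-)=\frac1m\int f_e\,d\lambda,\qquad\pi_f(S_e^+)=\frac1m\int(u_e-f_e)\,d\lambda .$$
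\end{lemma}

\begin{proof}
On the disjoint unions $\bigsqcup_eI_e$ and $\bigsqcup_vJ_v$, consider
$$\mu=\sum_eu_e\lambda,\qquad\nu=\sum_vb_v\lambda+\sum_ee^+_\#(u_e\lambda).$$
The nonnegative measures with first marginal $\mu$ which are carried by the graphs of the maps $e^\pm$ are exactly the measures
$$\sum_e(\mathrm{id},e^-)_\#(f_e\lambda)+\sum_e(\mathrm{id},e^+)_\#\big((u_e-f_e)\lambda\big),\qquad0\le f_e\le u_e.$$
As there is no loop, these graphs are disjoint and the measure determines $f$. Its second marginal is $\nu$ if and only if \eqref{cons} holds. Since a flow exists, $\nu$ is nonnegative and has the same mass $m$ as $\mu$.

Both measures have step densities. Delete the intervals where these vanish, place the others end to end, and apply the distribution functions of $\mu/m$ and $\nu/m$. These changes of variables are piecewise affine, bijective up to finite sets, and send both marginals to $\lambda_{|I}$. Let $S_e^\pm$ be the closure of the image of the graph of $e^\pm$, without its isolated points. Plans give no mass to finite sets, so the result follows.
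\end{proof}

\section{A cellular automaton on the unit interval}\label{S3}

\subsection{Machines}
A \emph{machine} $\MM$ is a deterministic Turing machine which runs forever, possibly idling, in the following normal form. Its tape is a finite word ending with a marker $\mk$, which occurs nowhere else. Initially the tape is just $\mk$. There are two kinds of instructions.
\begin{enumerate}[-]
\item An ordinary instruction rewrites the scanned symbol without creating or erasing $\mk$, changes the state, and moves the head by at most one cell. The head never leaves the tape in this way.
\item An \emph{extension} is executed on $\mk$. It replaces $\mk$ by another symbol, appends a new cell containing $\mk$, moves the head there and changes the state.
\end{enumerate}
The tape alphabet contains the \emph{digits} $0$ and $1$. There is a special state $*$, in which the head is never on $\mk$ and does not move at the next step. In this state, $\MM$ \emph{announces} the maximal word of digits $d_1\dots d_m$ lying immediately to the right of the head, and also the number $\sum_jd_j2^{-j}\in[0,1)$. Any computable sequence of binary words, finite or infinite, is the sequence of announcements of some machine. We set
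$$\beta(\MM)=\inf\big(\{1\}\cup\{\text{numbers announced by }\MM\}\big).$$

\subsection{The automaton}
We define a cellular automaton on $\Z$ whose initial configuration depends on a sequence $w\in\{0,1\}^\Z$.

Two tracks start with copies of $w$ and shift them at unit speed in opposite directions. Every cell is initially \emph{protected}. It loses its protection forever once these two tracks have disagreed at that cell. So cell $i$ stays protected forever if and only if $w_{i+n}=w_{i-n}$ for all $n$.

Each cell also holds a tape symbol and at most one head with its state. Initially, \emph{every} cell holds $\mk$ and a head in the initial state. At each step all the heads execute their instructions, subject to three conventions.
\begin{enumerate}[(R1)]
\item A head which should execute an extension waits if the cell on its right is protected.
\item Otherwise it executes the extension. The cell it enters then holds $\mk$ and this head. Any other symbol or head which would be there at the end of the step is erased.
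\item A head which should move left onto a cell currently holding $\mk$ is erased.
\end{enumerate}
The new content of a cell depends only on the old contents of that cell and its two neighbours. On triples of contents which never occur, we define the rule arbitrarily.

\begin{lemma}\label{L2}\
\begin{enumerate}[(a)]
\item Let $w$ be arbitrary, and let cell $i$ hold a head in state $*$ at time $n$. Then $\MM$ announces a word $d_1\dots d_m$ with the following property. For $1\le j\le m+1$, at all times from $n$ to $n+j$, cell $i+j$ holds no head; its symbol is $d_j$ if $j\le m$ and is not a digit if $j=m+1$.
\item If $w$ is symmetric about $0$ and about no other integer, every word announced by $\MM$ appears as in (a).
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $\Z$ into \emph{blocks} immediately after each $\mk$. We claim that a block contains at most one head, and that a block with a head is a terminal part of a configuration reached by $\MM$. This holds at time $0$. In one step, a head waits, executes its correct instruction, or is erased. By (R3), it never enters the block on its left. It can pass the right end of its block only by an extension. By (R2), this removes the first cell of the next block, together with any head ending the step in that cell. All these operations preserve the claim.

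\step{(a)} By the claim, the cells $i+1,\dots,i+m+1$ lie in the block of $i$, contain no head, and hold an announced word followed by a non-digit. The head at $i$ does not move at the next step. Hence, until time $n+j$, this head and all heads on its left stay in cells of index at most $i+j-1$. Meanwhile, the marker which ends the block keeps out the heads on the right.

\step{(b)} Cell $0$ is always protected, so no extension enters it. The block which starts at $0$ is therefore always a complete configuration of $\MM$, and its head is never erased. Every cell $i>0$ eventually loses its protection, so each wait is finite. This block goes through the entire run of $\MM$.
\end{proof}

\subsection{The embedding}

\begin{proposition}\label{P1}
From a machine $\MM$, one can compute a finite set $Q$, disjoint subsets $Q_*,Q_0,Q_1$ of $Q$, an integer $P\ge5|Q|^4$, rationals $a_1,\dots,a_5\in[2P,P^3]$, a map $G:Q^5\to Q$ and a $Q$-valued step function $s$ on $(P^{-2},P]$ with the following properties. Extend $s$ to $(0,P]$ by
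\begin{equation}\label{rec}
s(x)=G\big(s(a_1x),\dots,s(a_5x)\big),\qquad0<x\le P^{-2}.
\end{equation}
\begin{enumerate}[(a)]
\item If $x\le1$ and $s(x)\in Q_*$, then $\MM$ announces a word $d_1\dots d_m$ such that
$$s(2^{-j}x)\in Q_{d_j}\quad(1\le j\le m),\qquad s(2^{-m-1}x)\notin Q_0\cup Q_1 .$$
\item Every announced word appears in this way for a set of $x$ of positive measure.
\end{enumerate}
\end{proposition}

Since $a_j\ge2$, the recursion is well founded and $s$ is a step function on $[\delta,P]$ for each rational $\delta>0$.

\begin{proof}
Let $Q$ be the set of cell contents of the automaton, with an additional three-valued \emph{tag}. Let $Q_*$ consist of the contents with a head in state $*$, and $Q_d$ of those with symbol $d$ and no head. Only now choose $P\ge5|Q|^4$, coprime to $6$. Put $\gamma=\log_P2$ and $\eta=\log_P3$. Both lie in $(0,1/2)$. By unique factorization, $\gamma$ is irrational and $\pm\eta\notin\gamma\Z+\Z$.

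Write $x\in(0,1]$ as $x=P^{-\ell-\theta}$, with an integer \emph{level} $\ell\ge0$ and a \emph{phase} $\theta\in[0,1)$. Phases are added modulo $1$. The tag of $x$ records which of $[0,\gamma)$, $[\gamma,1-\gamma)$, $[1-\gamma,1)$ contains $\theta$. Let $\chi$ be the indicator function of $[0,\eta)\cup[1-\eta,1)$. On the levels $0$ and $1$, let $s(x)$ be the initial content of a cell whose bit is $\chi(\theta)$, together with the tag. On $(1,P]$, let $s$ be any constant. All the jumps are at rational points.

We want the content at $(\ell+2,\theta)$ to be given by the rule of the automaton applied to the contents at $(\ell,\theta-\gamma)$, $(\ell,\theta)$, $(\ell,\theta+\gamma)$. If $x$ is the point $(\ell+2,\theta)$, these three points are
$$\begin{cases}2P^2x,&\theta\ge\gamma\\2Px,&\theta<\gamma\end{cases},\qquad P^2x,\qquad\begin{cases}P^2x/2,&\theta<1-\gamma\\P^3x/2,&\theta\ge1-\gamma\end{cases}.$$
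Take for $a_1,\dots,a_5$ these five multipliers. The map $G$ copies the tag of $s(P^2x)$, uses it to select the two other relevant arguments, and applies the rule. By induction, the point $(\ell,\theta+i\gamma)$ then holds the content of cell $i$ at time $\lfloor\ell/2\rfloor$, for the initial sequence $w^\theta_i=\chi(\theta+i\gamma)$.

\step{(a)} Let $x$ be the point $(\ell,\theta)$ and put $n=\lfloor\ell/2\rfloor$. The point $2^{-j}x$ has phase $\theta+j\gamma$ and level $\ell+\lfloor\theta+j\gamma\rfloor\in[\ell,\ell+j]$. It therefore holds the content of cell $j$ at a time between $n$ and $n+j$. Apply Lemma \ref{L2}-(a) with $i=0$.

\step{(b)} As $\gamma\Z$ avoids $\pm\eta$ modulo $1$, the sequence $w^0$ is symmetric about $0$. If it were also symmetric about $i\ne0$, it would have period $2i$. This is impossible because $2i\gamma\Z$ is dense modulo $1$. By Lemma \ref{L2}-(b), any announced word appears for $w^0$ at some cell and some time. This event depends on finitely many initial bits. Since $\chi$ is right continuous, it also occurs for $w^\theta$ whenever $\theta>0$ is small enough.
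\end{proof}

\section{Flows which follow the automaton}\label{S4}

Fix the data of Proposition \ref{P1}. A \emph{switched network} is a network with zero supplies, positive constant capacities and intervals $I_e\subset(0,1]$, in which each arc is given a set $Q_e\subset Q$. The arc $e$ is \emph{open} at $x$ if $s(x)\in Q_e$. A \emph{switched flow} is a flow which vanishes wherever the arcs are not open.

The function $s$ may have infinitely many jumps. The next result shows that finitely many ordinary arcs can enforce the switches.

\begin{proposition}\label{P2}
From a switched network, one can compute a rational $\epsilon>0$ and a network without loops whose flows are in bijection with the switched flows $g$. For each $e$, the new network has an arc with interval $I_e$ and capacity $\epsilon u_e$ which carries $\epsilon g_e$.
\end{proposition}

\begin{proof}
Put $J=(0,P]$, $J_0=(0,P^{-2}]$, $\epsilon=1/(2\sum_eu_e)$ and
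$$\rho=1-\sum_{j=1}^5\frac{|Q|^4}{a_j}\1_{a_jJ_0}-\sum_e\epsilon u_e\1_{I_e}.$$
Each of the two sums is at most $1/2$, so $\rho$ is a nonnegative step function on $J$.

Keep the nodes of the switched network. Subdivide each arc $e$ into three arcs of capacity $\epsilon u_e$,
\begin{equation}\label{sub}
v(e^-(x))\to M_e(x)\to M'_e(x)\to w(e^+(x)),\qquad x\in I_e,
\end{equation}
and give $M'_e$ the demand $\epsilon u_e$. Add the following nodes.
\begin{enumerate}[-]
\item $A_q$ over $J$, for $q\in Q$, with supply $\1_{\{s=q\}}$ on $J\setminus J_0$ and $0$ on $J_0$.
\item $B_\bq$ over $J_0$, for $\bq=(q_1,\dots,q_5)\in Q^5$.
\item $D$ over $J_0$ with demand $5|Q|^4-1$, and $D'$ over $J$ with demand $\rho$.
\end{enumerate}
Add the following arcs, for all $q$, $\bq$, $j$ and $e$.
$$\begin{array}{llll}
&\text{arc}&\text{interval}&\text{capacity}\\ \hline
\text{(i)}&A_{q_j}(a_jx)\to B_\bq(x)&J_0&1\\
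\text{(ii)}&B_\bq(x)\to A_{G(\bq)}(x)&J_0&1\\
\text{(iii)}&B_\bq(x)\to D(x)&J_0&4\\
\text{(iv)}&A_q(x)\to D'(x)&J&\rho(x)\\
\text{(v)}&A_q(x)\to M_e(x),\ \text{if }q\notin Q_e&I_e&\epsilon u_e\\
\text{(vi)}&A_q(x)\to M'_e(x),\ \text{if }q\in Q_e&I_e&\epsilon u_e
\end{array}$$
By the choice of $\rho$, the capacities of the arcs leaving $A_q$, pushed forward to $A_q$, have total density exactly $1$.

We claim that in every flow, for almost every $x\in J$,
\begin{equation}\label{hot}
\text{supply plus inflow at }A_q(x)\text{ equals }\1_{\{s(x)=q\}},\qquad q\in Q.
\end{equation}
Wherever this holds, all the arcs leaving $A_{s(x)}(x)$ are saturated, and all those leaving the other $A_q(x)$ are empty.

The claim holds on $J\setminus J_0$, where there is no inflow. Suppose that it holds on $(\delta,P]$ for some $\delta\le P^{-2}$. For $x\in(\delta/2,\delta]$, all the points $a_jx$ exceed $\delta$. For almost every such $x$, the inflow at $B_\bq(x)$ is thus the number of indices $j$ such that $q_j=s(a_jx)$. For the tuple $\bq(x)=(s(a_jx))_j$ this number is $5$, so both arcs leaving $B_{\bq(x)}(x)$ are saturated. The sum of the inflows over all $\bq$ is $5|Q|^4$, and $D(x)$ absorbs $5|Q|^4-1$. The arcs (ii) therefore carry a total of $1$, all of it on the arc leaving $B_{\bq(x)}(x)$. By \eqref{rec}, this arc enters $A_{s(x)}(x)$. This proves \eqref{hot} by induction.

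The argument determines the flow on all the arcs (i)--(vi). Conversely, the values so obtained satisfy \eqref{cons} at $A_q$, $B_\bq$, $D$ and $D'$. They respect the capacities, because $B_\bq(x)$ receives at most $4$ when $\bq\ne\bq(x)$.

It remains to examine \eqref{sub}. Write the flow on its first arc as $\epsilon g_e$. If $e$ is open at $x$, then $M_e(x)$ receives nothing from (v), and (vi) meets the demand of $M'_e(x)$. All three arcs carry $\epsilon g_e(x)$, and the only constraint is $0\le g_e(x)\le u_e$. If $e$ is not open at $x$, the middle arc carries $\epsilon g_e(x)+\epsilon u_e$. This forces $g_e(x)=0$, and the last arc is empty. Hence the remaining conservation laws say exactly that $g$ is a switched flow.
\end{proof}

\section{Optimal values and optimality on the line}\label{S5}

\subsection{A circulation with computed bottlenecks}
Consider the switched network with four nodes $N,N',U,V$ over $(0,1]$ and the following arcs.
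$$\begin{array}{lllll}
\text{arc}&\text{interval}&\text{capacity}&Q_e&\text{flow}\\ \hline
N'(x)\to N(2x)&(0,\frac12]&1&Q&f\\
N'(x)\to N(2x-1)&(\frac12,1]&1&Q&f\\
N(x)\to N'(x)&(0,1]&1&Q\setminus Q_*&h\\
N(x)\to U(x)&(0,1]&1&Q_*&k\\
V(x)\to N'(x)&(0,1]&1&Q_*&k'\\
U(2x)\to U(x)&(0,\frac12]&2&Q_0\cup Q_1&p\\
V(x)\to V(2x)&(0,\frac12]&2&Q_0\cup Q_1&p'\\
U(x)\to V(x)&(0,1]&1&Q_1&r
\end{array}$$
The mass circulates under the doubling map. Where $s(x)\in Q_*$, it must cross a ladder with rails $U$ and $V$, whose rungs are the digits of an announced number.

\begin{lemma}\label{L3}
In every switched flow, $f$ is almost everywhere equal to a constant $t$. The possible values of $t$ form the interval $[0,\beta(\MM)]$. The only switched flow with $t=0$ is zero.
\end{lemma}

\begin{proof}
Extend $p$ and $p'$ by zero on $(1/2,1]$. The conservation laws are
\begin{align}
\tfrac12f(\tfrac x2)+\tfrac12f(\tfrac{x+1}2)&=h(x)+k(x),&f(x)&=h(x)+k'(x),\label{eN}\\
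k(x)+p(x)&=r(x)+\tfrac12p(\tfrac x2),&k'(x)+p'(x)&=r(x)+\tfrac12p'(\tfrac x2).\label{eU}
\end{align}
Put $\Delta=p-p'$. If $s(x)\in Q_0\cup Q_1$, then $k(x)=k'(x)=0$ and \eqref{eU} gives $\Delta(x)=\frac12\Delta(x/2)$. Otherwise $\Delta(x)=0$. Hence $\|\Delta\|_\infty\le\frac12\|\Delta\|_\infty$, so that $p=p'$ and then $k=k'$. By \eqref{eN},
$$f(x)=\tfrac12f(\tfrac x2)+\tfrac12f(\tfrac{x+1}2).$$
The Fourier coefficients of $f$ thus satisfy $\hat f(n)=\hat f(2n)$. They tend to zero, so $f$ is a constant $t\in[0,1]$.

Let $s(x)\in Q_*$, and let $d_1\dots d_m$ be the word of Proposition \ref{P1}-(a). We have $h(x)=p(x)=r(x)=0$ and $p(2^{-m-1}x)=0$. Iterating \eqref{eU} gives, for almost every such $x$,
$$t=k(x)=\sum_{j=1}^m2^{-j}r(2^{-j}x)\le\sum_{j=1}^md_j2^{-j}.$$
By Proposition \ref{P1}-(b), $t\le\beta(\MM)$.

Conversely, let $0\le t\le\beta(\MM)$. Take $f=t$, $k=k'=t\1_{\{s\in Q_*\}}$ and $h=t-k$. For each $x$ with $s(x)\in Q_*$, the number $a=\sum d_j2^{-j}$ is at least $t$. With the convention $0/0=0$, set for $1\le j\le m$
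$$r(2^{-j}x)=\frac ta\,d_j\le1,\qquad p(2^{-j}x)=p'(2^{-j}x)=\frac ta\sum_{i=j}^md_i2^{j-i}\le2,$$
and let $r,p,p'$ vanish elsewhere. These prescriptions do not conflict, since $x$ is recovered from $2^{-j}x$ by doubling until $s$ leaves $Q_0\cup Q_1$. They define measurable functions which satisfy \eqref{eN} and \eqref{eU}.

Finally, if $t=0$ then $h=k=k'=0$ by \eqref{eN}. Since $p=0$ on $(1/2,1]$, \eqref{eU} gives $p=r=0$ on each $(2^{-n-1},2^{-n}]$ by induction on $n$.
\end{proof}

We now apply Proposition \ref{P2}, and then Lemma \ref{L1}. The latter is allowed because the zero switched flow provides a flow. Let $e$ be the arc of capacity $\epsilon$ which carries $\epsilon f$ over $(0,1/2]$, and put $S^\pm=S_e^\pm$ and $\kappa=\epsilon/(2m)$. This proves the following.

\begin{proposition}\label{P3}
From a machine $\MM$, one can compute a rational $\kappa>0$ and a segment set $S=S^0\cup S^-\cup S^+$, whose three parts are segment sets with finite pairwise intersections, such that every $\pi\in\DD(S)$ satisfies
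$$\pi(S^-)=\kappa t,\qquad\pi(S^+)=\kappa(1-t)$$
for some $t\in[0,\beta(\MM)]$. Every such $t$ occurs, and $t=0$ occurs for exactly one plan $\pi_0$.
\end{proposition}

Let $c_\MM$ be the segment cost with price $1/\kappa$ on $S^+$ and price $0$ on $S^0\cup S^-$. Then
\begin{equation}\label{value}
\val(c_\MM)=1-\beta(\MM),\qquad\int c_\MM\,d\pi_0=1 .
\end{equation}

\begin{lemma}\label{L4}
The plan $\pi_0$ is $c_\MM$-cyclically monotone.
\end{lemma}

\begin{proof}
The function $s$ is locally constant at irrational points. Hence the density of $\pi_0$ along each segment is locally constant at points with irrational abscissa. Let $\Gamma$ be the set of such points where this density is positive. Then $\pi_0(\Gamma)=1$.

Suppose that $(x_i,y_i)\in\Gamma$, $i\in\Z/n\Z$, satisfy $\sum c_\MM(x_i,y_{i+1})<\sum c_\MM(x_i,y_i)$. All $2n$ points lie in $S$. Having irrational coordinates, they are interior to their segments. Following these segments around the cycle defines a rational affine map which fixes the irrational number $x_1$. This map is the identity, so the cycle persists when $x_1$ varies in a small interval $E$.

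Push $\delta\lambda_{|E}$ around the cycle, subtracting it near the points $(x_i,y_i)$ and adding it near the points $(x_i,y_{i+1})$. For small $\delta>0$ we obtain a plan $\pi\in\DD(S)$ which is cheaper than $\pi_0$, so its parameter $t$ is positive. As $f\equiv t$, the plans $\pi$ and $\pi_0$ differ above almost every point of an interval of length $\kappa$. But the modification takes place above a set whose length tends to zero with that of $E$. This is a contradiction.
\end{proof}

\subsection{Upper bounds}
These follow from the usual discretization.

\begin{lemma}\label{L5}
From a polyhedral cost $c$ in any dimension, one can compute a nondecreasing sequence $v_n(c)\in\mathbb Q\cup\{\infty\}$ which tends to $\val(c)$. The problem in Theorem \ref{T2}-(1) is $\Pi_1$. The other problems in Theorems \ref{T2} and \ref{T3} are $\Pi_2$.
\end{lemma}

\begin{proof}
Call $n$-cell a closed dyadic cube of side $2^{-n}$ in $I^d\times I^d$. Its boundary is negligible for every plan. Give each $n$-cell the price $\min c$, the minimum being taken over the cell. Let $v_n(c)$ be the value of the resulting finite transport problem. It is computable, nondecreasing in $n$ and at most $\val(c)$.

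Let $c_n(z)$ be the least price of an $n$-cell containing $z$. These functions are lower semicontinuous and increase to $c$. Spread a discrete minimizer uniformly on the $n$-cells to obtain a plan $\pi_n$, and let $\pi$ be a weak cluster point of $(\pi_n)$. For each $j$ we have $\int c_j\,d\pi\le\sup_nv_n(c)$. Monotone convergence gives $\val(c)\le\sup_nv_n(c)$.

Let $c_S$ be $0$ on $S$ and $\infty$ elsewhere. Then $\DD(S)\ne\emptyset$ if and only if $v_n(c_S)=0$ for all $n$, which is $\Pi_1$. An inequality $\sup_nv_n\le\sup_nv'_n$ between finite suprema of computable rational sequences is $\Pi_2$, as it means $\forall n\,\forall j\,\exists n':v_n\le v'_{n'}+1/j$. The set $S$ supports an optimal plan if and only if $S\cap\{c<\infty\}$ supports a plan and $\val(c+c_S)\le\val(c)$. The identity is optimal if and only if its cost, a computable element of $\mathbb Q\cup\{\infty\}$, is finite and at most $\val(c)$. Both conditions are $\Pi_2$.

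Finally, let $\DD_n$ be the polytope of plans which are uniform on each $n$-cell and charge only cells meeting $S$. Every plan of $\DD(S)$ has the same masses on $n$-cells as some member of $\DD_n$. Every cluster point of a sequence $\pi_n\in\DD_n$ lies in $\DD(S)$. So a nonempty $\DD(S)$ is a singleton if and only if, for all $i$, every $i$-cell $R$ and all $j$, there is $n\ge i$ such that $\pi(R)$ varies by less than $1/j$ over $\DD_n$. This is $\Pi_2$.
\end{proof}

\subsection{Proofs of the results on the line}

\begin{proof}[Proof of Theorem \ref{T1}]
The condition is necessary by Lemma \ref{L5}. Let $\alpha\ge0$ be lower computable, and take an integer $L>\alpha$. If $\alpha>0$, then $1-\alpha/L$ is the infimum of a computable sequence of dyadic numbers in $[0,1)$. Let $\MM$ announce this sequence. If $\alpha=0$, let $\MM$ announce nothing. In both cases \eqref{value} gives $\val(Lc_\MM)=\alpha$.
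\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In view of Lemma \ref{L5}, only hardness remains to be proved.

\step{(1)} Given a program, let $\MM$ simulate it and announce $0$ if it halts. By Proposition \ref{P3}, $S^0\cup S^-$ supports a plan if and only if $t=1$ occurs. This means that $\beta(\MM)=1$, that is, the program never halts.

\step{(2)} Given a program which enumerates a set, let $\MM$ announce $2^{-n}$ when the $n$-th distinct element appears. Then $\beta(\MM)=0$ if and only if the set is infinite. By Proposition \ref{P3}, this is equivalent to $\DD(S)=\{\pi_0\}$.

\step{(3)} Use the same machine. The set $S^0\cup S^+$ supports exactly one plan, namely $\pi_0$. It has finite cost and is $c_\MM$-cyclically monotone by Lemma \ref{L4}. By \eqref{value}, it is optimal if and only if $\beta(\MM)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $S$ be a nonempty segment set, and let $\sigma>0$ be the least absolute value of its slopes. Cut the first factor $I$, and all the segments, at the abscissas of all the endpoints. Each new segment lies above exactly one of the resulting intervals and spans it. Translate these intervals, with their segments, so that they are separated by rational gaps longer than $1/\sigma$. Let $E$ be the union of the translated intervals.

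The line $\{\ell_i=0\}$ through a translated segment leaves the strip $\mathbb R\times I$ before reaching another interval. It therefore meets $E\times I$ exactly in that segment. Put $c=\prod_i\ell_i^2$. The optimal cost is attained, and it is zero if and only if $\DD(S)\ne\emptyset$. Conclude with Theorem \ref{T2}-(1).
\end{proof}

\section{Optimality of the identity}\label{S6}

\begin{proof}[Proof of Theorem \ref{T3}]
The upper bound is in Lemma \ref{L5}. Given a program enumerating a set $W$, we construct a cost for which the identity is optimal if and only if $W$ is infinite. A number in $I$ is viewed as an infinite stack of digits, with its first digit on top. Null sets are ignored.

\medskip\noindent\emph{An injective computation.}
Take a deterministic machine with two stacks over $\{0,\dots,b-1\}$ which acts as follows on arbitrary initial contents. It counts the number $n$ of leading zeros on the first stack, using its own bottom markers to delimit its workspace. It then enumerates $W$, and accepts if it finds $n+1$ elements. Let $R$ be its set of states. We arrange that the initial state $q_0$ is never entered again, and that the machine stops only in its accepting state. Each step pops one symbol from each stack and pushes at most two on each.

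Add a third stack. At each step, push onto it the old state and the two popped symbols, coded by a word of fixed length $l$. The transition map $F$ on $R\times I^3$ is then injective. It is affine on each of finitely many rational boxes, with Jacobian at least $1/B$, where $B=b^{l+2}$. Let $Z\subset I^3$ be the set of $z$ such that the run from $(q_0,z)$ never accepts. Then $\lambda(Z)=0$ if and only if $W$ is infinite.

\medskip\noindent\emph{A clock.}
Add a fourth stack $y$, in base $B$. On $X=\{+,-\}\times R\times I^3\times I$, define a partial map $T$ by the following rules, where $\xi\in R\times I^3$ is not accepting and $dy$ denotes the stack $y$ with the digit $d$ put on top:
\begin{align*}
(+,\xi,(B-1)y)&\mapsto(+,F\xi,y),\\
(+,\xi,dy)&\mapsto(-,\xi,(d+1)y),\qquad d\le B-2,\\
(-,F\xi,y)&\mapsto(-,\xi,0y),\\
(-,q_0,z,y)&\mapsto(+,q_0,z,y).
\end{align*}
We call the last rule the \emph{return}. The four rules have disjoint domains and disjoint images, and $T$ is injective.

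Start from $(+,q_0,z,y)$, where $y$ begins with exactly $k$ digits $B-1$. If the machine accepts within $k$ steps, the orbit ends. Otherwise the orbit performs $k$ steps, undoes them, and reaches $(+,q_0,z,\tau y)$ at time $2k+2$. Here $\tau$ is the odometer, which replaces the $k$ leading digits by zeros and adds one to the next digit. It preserves $\lambda$, and $k$ is unbounded along each of its orbits. So the orbit of $(+,q_0,z,y)$ is infinite if and only if $z\in Z$.

Call $h:X\to[0,1]$ \emph{invariant} if it vanishes off the domain of $T$ and $T_\#(h\lambda)=h\lambda$.

Suppose that $\lambda(Z)>0$. Push Lebesgue measure on $\{(+,q_0)\}\times Z\times I$ along the excursions just described, and sum over the times $0,\dots,2k+1$. The resulting measure is $T$-invariant, because $\tau$ preserves $\lambda$. Each forward step has Jacobian at least $1$, the second rule has Jacobian $1$, and each backward step cancels the Jacobian of the corresponding forward step. All the pushed densities are thus at most $1$. They live on disjoint sets by injectivity. This gives an invariant $h$ which charges the domain of the return.

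Conversely, suppose that $\lambda(Z)=0$ and let $h$ be invariant. By Poincar\'e recurrence, $h\lambda$-almost every point has a two-sided orbit, and a sign which occurs on this orbit occurs at arbitrarily large positive and negative times. The sign cannot be always $+$, since $y$ would have only digits $B-1$. It cannot be always $-$, since $y$ would have only digits $0$. So almost every orbit uses the return, and being infinite, it meets $\{(+,q_0)\}\times Z\times I$. The union of the orbits meeting this null set is null. Hence $h=0$.

\medskip\noindent\emph{The cost.}
Identify $X$ with $I^4$ by compressing its cubes equally along the first axis and placing them side by side. Give the price $0$ to the closure of the graph of the return. Give the price $1$ to the diagonal and to the closures of the graphs of the other three rules. This is a polyhedral cost. Its plans of finite cost are exactly
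$$(\mathrm{id},\mathrm{id})_\#\big((1-h)\lambda\big)+(\mathrm{id},T)_\#(h\lambda),\qquad h\text{ invariant}.$$
The cost of such a plan is $1$ minus the integral of $h$ over the domain of the return. Therefore the identity is optimal if and only if $\lambda(Z)=0$, that is, if and only if $W$ is infinite.
\end{proof}

\begin{remark}\label{R1}
Let $c$ be a rational polynomial, and let $T$ preserve $\lambda$ and be affine on each piece of a finite partition of $I^d$ into rational convex polytopes. Then optimality of $(\mathrm{id},T)_\#\lambda$ is decidable. Indeed, if this plan is optimal, a Lipschitz Kantorovich potential $\varphi$ satisfies
$$\varphi(x)-\varphi(x')\le c(x,Tx')-c(x',Tx')$$
for all $x,x'$ interior to the pieces. It follows that $\nabla\varphi(x)=\nabla_1c(x,Tx)$ almost everywhere, so $\varphi$ is a polynomial of degree at most $\deg c$ on each piece. Conversely, any solution of these inequalities makes the plan $c$-cyclically monotone, hence optimal. The existence of the finitely many coefficients of $\varphi$ is decided by Tarski's algorithm.
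\end{remark}

\begin{thebibliography}{99}

\bibitem{AKM} N.~Ahmad, H.~K. Kim and R.~J. McCann. Optimal transportation, topology and uniqueness. \emph{Bull. Math. Sci.} 1 (2011).

\bibitem{AB} J.~Altschuler and E.~Boix-Adser\`a. Hardness results for multimarginal optimal transport problems. \emph{Discrete Optim.} 42 (2021).

\bibitem{AP} L.~Ambrosio and A.~Pratelli. Existence and stability results in the $L^1$ theory of optimal transportation. \emph{Lecture Notes in Math.} 1813, Springer, 2003.

\bibitem{BGMS} M.~Beiglb\"ock, M.~Goldstern, G.~Maresch and W.~Schachermayer. Optimal and better transport plans. \emph{J. Funct. Anal.} 256 (2009).

\bibitem{BLS} M.~Beiglb\"ock, C.~L\'eonard and W.~Schachermayer. A generalized dual maximizer for the Monge-Kantorovich transport problem. \emph{ESAIM Probab. Stat.} 16 (2012).

\bibitem{Ben} C.~H. Bennett. Logical reversibility of computation. \emph{IBM J. Res. Develop.} 17 (1973).

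\bibitem{BC} S.~Bianchini and L.~Caravenna. On the extremality, uniqueness and optimality of transference plans. \emph{Bull. Inst. Math. Acad. Sin.} 4 (2009).

\bibitem{BDPST} L.~Boyer, M.~Delacourt, V.~Poupet, M.~Sablik and G.~Theyssier. $\mu$-limit sets of cellular automata from a computational complexity perspective. \emph{J. Comput. System Sci.} 81 (2015).

\bibitem{GM} M.~Ghil and A.~Mullhaupt. Boolean delay equations II. Periodic and aperiodic solutions. \emph{J. Statist. Phys.} 41 (1985).

\bibitem{GSS} L.~M. Goldschlager, R.~A. Shaw and J.~Staples. The maximum flow problem is log space complete for P. \emph{Theoret. Comput. Sci.} 21 (1982).

\bibitem{HM} M.~Hochman and T.~Meyerovitch. A characterization of the entropies of multidimensional shifts of finite type. \emph{Ann. of Math.} 171 (2010).

\bibitem{KCG} P.~Koiran, M.~Cosnard and M.~Garzon. Computability with low-dimensional dynamical systems. \emph{Theoret. Comput. Sci.} 132 (1994).

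\bibitem{Lac} M.~Laczkovich. Closed sets without measurable matching. \emph{Proc. Amer. Math. Soc.} 103 (1988).

\bibitem{LBK} Y.~Lee, H.~Boche and G.~Kutyniok. Computability of optimizers. \emph{IEEE Trans. Inform. Theory} 70 (2024).

\bibitem{Leo} C.~L\'eonard. A saddle-point approach to the Monge-Kantorovich optimal transport problem. \emph{ESAIM Control Optim. Calc. Var.} 17 (2011).

\bibitem{Moo} C.~Moore. Generalized shifts: unpredictability and undecidability in dynamical systems. \emph{Nonlinearity} 4 (1991).

\bibitem{ST} W.~Schachermayer and J.~Teichmann. Characterization of optimal transport plans for the Monge-Kantorovich problem. \emph{Proc. Amer. Math. Soc.} 137 (2009).

\bibitem{Soa} R.~I. Soare. \emph{Recursively Enumerable Sets and Degrees}. Springer, 1987.

\bibitem{TSK} B.~Ta\c{s}kesen, S.~Shafieezadeh-Abadeh and D.~Kuhn. Semi-discrete optimal transport: hardness, regularization and numerical solution. \emph{Math. Program.} 199 (2023).

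\end{thebibliography}

\end{document}
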